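\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Nodal critical points\\ for perturbed Berestycki--Lions functionals\\ without evenness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation $-\Delta u=g(u)$ in $\RN$, $N\ge2$, has radial solutions with any prescribed number of nodes when $g$ is a continuous, not necessarily odd, Berestycki--Lions nonlinearity. They form compact sets which persist under small perturbations of the action. Thus the perturbed functional has arbitrarily many critical points, with no assumption of evenness, sign, growth or scaling. Every perturbation with locally Lipschitz derivative is allowed, whereas one whose derivative is H\"older continuous of every order less than one may destroy all critical points. Applications to the Schr\"odinger--Maxwell system and to the Kirchhoff equation are given.
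\end{abstract}

\section{Introduction}

A classical theorem of Berestycki and Lions \cite{BL1,BL2} (see \cite{BGK,HIT} for $N=2$) provides infinitely many radial solutions of
\begin{equation}\label{eq:BL}
-\Delta u=g(u),\qquad u\in H^1(\RN),\quad N\ge2,
\end{equation}
when $g$ is \emph{odd} and satisfies
\begin{enumerate}[label=(g\arabic*)]
\item $g\in C(\R,\R)$;
\item $-\infty<\liminf_{s\to0}g(s)/s\le\limsup_{s\to0}g(s)/s<0$;
\item $\limsup_{|s|\to\infty}g(s)s/|s|^{2^*}\le0$ if $N\ge3$, where $2^*=2N/(N-2)$;\\
$\limsup_{|s|\to\infty}g(s)s\,e^{-\alpha s^2}\le0$ for all $\alpha>0$ if $N=2$;
\item there are $\zeta_-<0<\zeta_+$ with $G(\zeta_\pm)>0$, where $G(s)=\int_0^sg$.
\end{enumerate}
Oddness is never assumed below. We study the functionals
\[
I(u)=\frac12\irn|\nabla u|^2-\irn G(u),\qquad I_q(u)=I(u)+qR(u)
\]
on the space $X=H^1_r(\RN)$ of radial functions, where $R\in C^1(X,\R)$ and $q>0$ is small. They are of class $C^1$ once (g3) is strengthened to
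\begin{enumerate}[label=(g3)$'$]
\item $g(s)=o(|s|^{2^*-1})$ if $N\ge3$, and $g(s)=o(e^{\alpha s^2})$ for all $\alpha>0$ if $N=2$, as $|s|\to\infty$.
\end{enumerate}
If $R$ is the restriction of an $O(N)$-invariant $C^1$ functional on $H^1(\RN)$, critical points in $X$ are critical in the whole space.

Azzollini, d'Avenia and Pomponio \cite[Theorem 1.1]{ADP} proved that, for $N\ge3$ and $g$ odd, $I_q$ has $h$ pairs of critical points when $0<q<q(h)$. Their $R$ is a finite sum of $O(N)$-invariant functionals $R_i$, each of which is even and nonnegative, grows polynomially, obeys a scaling law $R_i(u(\cdot/t))=t^{\alpha_i}R_i(t^{\beta_i}u)$, and satisfies $\limsup_jR_i'(u_j)[u-u_j]\le0$ when $u_j\rightharpoonup u$. Jeong and Seok \cite{JS} later gave an abstract perturbation theorem for the mountain pass level. Small non-even perturbations of an even functional can be treated, under the Palais--Smale condition, by the essential values of Degiovanni and Lancelotti \cite{DL}. In both \cite{ADP} and \cite{DL}, multiplicity comes from the evenness of the unperturbed functional.

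Solutions of \eqref{eq:BL} with a given number of nodes have been found for narrower classes of $g$, which need not be odd: see \cite{JK,MTW,Gr,Ba}, and \cite{BW,CMT} for variational proofs in the superlinear case. The closest results we know are those of Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY} and of Cort\'azar, Garc\'ia-Huidobro and Herreros \cite{CGH}. They allow a more general behaviour at $0$ than (g2), but they require $g$ to be locally Lipschitz away from $0$, restrict its zeros, and impose conditions on $2NG(s)-(N-2)sg(s)$ at infinity. To our knowledge, under (g1)--(g4) alone neither solutions with prescribed nodes (even for odd $g$) nor infinitely many solutions were known.

Of the assumptions of \cite{ADP} on the functional $R:X\to\R$ we keep only the following weak form of the last one.
\begin{enumerate}[label=(R)]
\item Every point of $X$ has a neighbourhood $B$, and a constant $L\ge0$, such that
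\[
\limsup_jR'(u_j)[u-u_j]\le L\limsup_j\|u_j-u\|^2\qquad\text{whenever }u_j\in B,\ u_j\rightharpoonup u.
\]
\end{enumerate}
This holds if $R'$ is compact. Since $R'(u_j)[u-u_j]=(R'(u_j)-R'(u))[u-u_j]+o(1)$, it also holds if $R$ is convex or if $R'$ is locally Lipschitz, in particular for \emph{every} $R\in C^2(X,\R)$.

Elements of $X$ are continuous functions of $r=|x|>0$. A \emph{chain} of $u\in X$ is an increasing finite sequence of radii at which $u$ takes nonzero values of alternating signs. We let $Y_k^\pm$ be the set of those $u$ which have a chain $p_0<\dots<p_k$ with $\pm u(p_0)>0$ and no longer chain. These are the functions with exactly $k$ sign changes, and the sets $Y_k^\pm$ are pairwise disjoint. A \emph{nodal piece} of $u$ is a function $u\one_\Omega$, where $\Omega$ is a component of $\{r>0: u(r)\ne0\}$. To count the nodes of perturbed critical points, and only for this purpose, we use a second condition.
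\begin{enumerate}[label=(S)]
\item Every point of $X$ has a neighbourhood $B$, and a constant $L\ge0$, such that $R'(u)[w]\ge-L\|w\|^2$ for all $u\in B$ and all nodal pieces $w$ of $u$.
\end{enumerate}

Three difficulties have to be faced. Without evenness there is no symmetric min-max scheme. Without a monotonicity assumption on $g(s)/s$ there is no Nehari manifold on which nodal pieces could be glued as in \cite{BW}. Finally, Palais--Smale sequences are not known to be bounded. We use a min-max over families of functions with $k$ sign changes, and we make these families bounded by means of dilations, which also play a central role in \cite{HIT}. In \cite{CMT,Ia} the number of nodes is controlled by the heat flow, which is not available for an abstract $R$. Instead, we let an ordinary pseudo-gradient flow create new nodes and then erase them, without raising $I$, by solving a double obstacle problem. The idea of looking for perturbed solutions near a compact set of unperturbed ones is taken from \cite{BJ,JS}.

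\begin{theorem}\label{main}
Let $N\ge2$ and assume {\rm(g1), (g2), (g3)$'$, (g4)}. For every integer $k\ge0$ and each sign, $I$ has a nonempty compact set of critical points $K_k^\pm\subset Y_k^\pm$, at a level $0<c_k^\pm\le C(k+1)^N$ with $C=C(N,g)$, which has the following property. If $R\in C^1(X,\R)$ satisfies {\rm(R)} and $d>0$, then for all sufficiently small $q>0$ the functional $I_q$ has a critical point within distance $d$ of $K_k^\pm$. If {\rm(S)} also holds, this critical point can be taken in $Y_k^\pm$.

In particular, under {\rm(R)} alone, for every $h\ge1$ there is $q(h)>0$ such that $I_q$ has at least $2h$ nontrivial critical points for $0<q<q(h)$.
\end{theorem}

When $I_q$ is even we get $h$ pairs, so Theorem \ref{main} contains \cite[Theorem 1.1]{ADP}. One would like to remove (R) too. This is impossible: among H\"older conditions on $R'$, the Lipschitz one is the exact threshold.

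\begin{theorem}\label{sharp}
Assume {\rm(g1), (g2), (g3)$'$}. There is $R\in C^1(X,\R)$, with $R'$ bounded and H\"older continuous of every exponent $\alpha\in(0,1)$, such that $I_q$ has no critical point for any $q\ne0$.
\end{theorem}

Remark \ref{rem:sharp} shows moreover that (g4) and the radial setting cannot be dropped, and that one cannot have infinitely many critical points for a fixed $q$.

In the applications the weaker condition (g3) suffices. The first is the unperturbed equation.

\begin{theorem}\label{scalar}
Let $N\ge2$ and assume {\rm(g1)--(g4)}. For every $k\ge0$ and each sign, \eqref{eq:BL} has a radial solution with $\pm u(0)>0$ and exactly $k$ zeros in $(0,\infty)$, all simple, such that $\irn|\nabla u|^2\le C(k+1)^N$.
\end{theorem}

The second is the Schr\"odinger--Maxwell system
\begin{equation}\label{eq:SM}
-\Delta u+q\phi u=g(u),\qquad-\Delta\phi=qu^2\qquad\text{in }\RT.
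\end{equation}
Solutions with prescribed nodes were found in \cite{Ia,KS} for power nonlinearities, while \cite{ADP} treats general odd $g$ and gives no nodal information.

\begin{theorem}\label{maxwell}
Let $N=3$ and assume {\rm(g1)--(g4)}. For every $k\ge0$ there is $q_k>0$ such that, for $0<q<q_k$ and each sign, \eqref{eq:SM} has a solution $(u,\phi)\in Y_k^\pm\times\mathcal D^{1,2}(\RT)$.
\end{theorem}

The third is the Kirchhoff equation, with $p>0$ fixed,
\begin{equation}\label{eq:K}
-\Big(p+q\irn|\nabla u|^2\Big)\Delta u=g(u)\qquad\text{in }\RN,
\end{equation}
for which multiplicity was obtained in \cite{ADP,Lu} when $g$ is odd.

\begin{theorem}\label{kirchhoff}
Assume {\rm(g1)--(g4)} and let $k\ge0$. Equation \eqref{eq:K} has a solution in each of $Y_k^+$ and $Y_k^-$, for all $q>0$ if $N=2,3$, and for $0<q\le C_0(k+1)^{-N}$ if $N\ge4$, where $C_0=C_0(N,g,p)>0$. The exponent $-N$ is optimal in this class of nonlinearities.
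\end{theorem}

Section \ref{abs} contains the proofs of Theorems \ref{main} and \ref{sharp}, and Section \ref{app} those of the other three.

\begin{center}{\bf NOTATION}\end{center}
\begin{itemize}
\item $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and scalar product of $H^1(\RN)$, $\|\cdot\|_2$ is the $L^2$ norm, and $D(u)=\|\nabla u\|_2^2$;
\item $B_\rho=\{x\in\RN:|x|<\rho\}$ and $s^\pm=\max\{\pm s,0\}$;
\item $\chi(s)=\min\{1,(s-1)^+\}$, so that $\chi(s)=0$ for $s\le1$ and $\chi(s)=1$ for $s\ge2$;
\item $C,C_1,C_2$ denote positive constants whose values may change.
\end{itemize}

\section{The abstract result}\label{abs}

In this section (g1), (g2), (g3)$'$ and, except in the proof of Theorem \ref{sharp}, (g4) are in force. We fix $m\in(0,1]$ and $\delta>0$ such that
\begin{equation}\label{eq:m}
g(s)s\le-ms^2\qquad\text{for }|s|\le12\delta.
\end{equation}
The radial lemma of Strauss \cite{Str} for $r\ge1$, and the Cauchy--Schwarz inequality in $u(r)=u(1)-\int_r^1u'$ for $r<1$, give
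\begin{equation}\label{eq:rad}
|u(r)|\le\omega(r)\|u\|,\qquad
\omega(r)=C\begin{cases}r^{-(N-1)/2},&r\ge1,\\ r^{-(N-2)/2},&r<1,\ N\ge3,\\ (1+|\log r|)^{1/2},&r<1,\ N=2.\end{cases}
\end{equation}
We use freely that $\max$ and $\min$ are continuous operations on $X$, and that $u\one_\Omega\in X$ if $\Omega$ is an interval and $u\in X$ vanishes at its endpoints in $(0,\infty)$. Note also that $I(u+v)=I(u)+I(v)$ if $uv=0$, and that $I'(u)[w]=I'(w)[w]$ if $w$ is a nodal piece of $u$.

For $M>0$ put
\[
V_M(r)=\sup\{|g(s)/s|:0<|s|\le M\omega(r)\}\in[m,\infty).
\]

\begin{lemma}\label{le:small}
For all $M,\eps>0$ there is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:V}
\int_{B_\rho}V_Mw^2\le\eps\|w\|^2\qquad\text{for all }w\in X.
\end{equation}
Let $\rho(M)$ be such a radius for $\eps=m/4$. If $\|w\|\le M$ and $|w|\le12\delta$ on $[\rho(M),\infty)$, then
\begin{equation}\label{eq:small}
I'(w)[w]\ge\frac m2\|w\|^2,\qquad I(w)-I(\lambda w)\ge\frac m4(1-\lambda^2)\|w\|^2\quad(0\le\lambda\le1).
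\end{equation}
\end{lemma}

\begin{proof}
If $N\ge3$, then $|g(s)/s|\le C_\eta+\eta|s|^{4/(N-2)}$ for every $\eta>0$. Hence $r^2V_M(r)\to0$ as $r\to0$, and \eqref{eq:V} follows from Hardy's inequality. If $N=2$, the bound $|g(s)/s|\le C_\alpha e^{\alpha s^2}$ with $\alpha$ small gives $V_M(r)\le C/r$ on $(0,1)$. By \eqref{eq:rad}, the integral is then at most $C\|w\|^2\int_0^\rho(1+|\log r|)\,dr$.

For $w$ as in the statement and $\rho=\rho(M)$, by \eqref{eq:m} and $V_M\ge m$,
\[
I'(w)[w]\ge D(w)+m\int_{\RN\setminus B_\rho}w^2-\int_{B_\rho}V_Mw^2\ge m\|w\|^2-2\int_{B_\rho}V_Mw^2\ge\frac m2\|w\|^2.
\]
Applying this to $tw$ and integrating over $\lambda\le t\le1$ gives the second inequality.
\end{proof}

Taking $M=1$, we find $r_0>0$ such that \eqref{eq:small} holds whenever $\|w\|\le r_0$.

\begin{lemma}\label{le:PS}
If $u_j\rightharpoonup u$ in $X$, then $I'(u_j)[u_j-u]\ge m\|u_j-u\|^2+o(1)$. In particular, bounded Palais--Smale sequences of $I$ have convergent subsequences.
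\end{lemma}

\begin{proof}
Let $v_j=u_j-u$ and $\|u_j\|\le M$. We have $\irn\nabla u_j\cdot\nabla v_j=D(v_j)+o(1)$. Given $\eps>0$, take $\rho$ as in \eqref{eq:V}, and $\rho'>1$ such that $M\omega(\rho')\le\delta$ and $\|u\|_{L^2(\RN\setminus B_{\rho'})}\le\eps$. Then $\int_{B_\rho}|g(u_j)v_j|\le2\eps M^2$. The functions $g(u_j)$ are uniformly bounded on $B_{\rho'}\setminus B_\rho$, and $v_j\to0$ in $L^2(B_{\rho'})$. Outside $B_{\rho'}$ we have $-g(u_j)=a_ju_j$ with $m\le a_j\le C$, so that $-g(u_j)v_j\ge mv_j^2-C|uv_j|$ there. Altogether,
\[
-\irn g(u_j)v_j\ge m\|v_j\|_2^2-C\eps+o(1),
\]
with $C$ independent of $\eps$.
\end{proof}

The next lemma is our substitute for the boundedness of Palais--Smale sequences. For $z\in\R$ and $s\in[0,1]$ let
\[
\psi(z)=\sgn(z)\min\{|z|,2(|z|-\delta)^+\},\qquad\psi_s(z)=(1-s)z+s\psi(z).
\]
Thus $\psi(z)=0$ for $|z|\le\delta$, $\psi(z)=z$ for $|z|\ge2\delta$, and $u\mapsto\psi(u)$ is continuous on $X$. By \eqref{eq:m},
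\begin{equation}\label{eq:mono}
G(z')\ge G(z)\qquad\text{for every $z'$ between $\psi(z)$ and $z$.}
\end{equation}

\begin{lemma}\label{le:bound}
For every $b>0$ there are $M_0\ge1$ and continuous functions $t:X\to[1,2]$, $s:X\to[0,1]$ such that, setting $\Theta(u)=\psi_{s(u)}\big(u(\cdot/t(u))\big)$, the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $I(u)\le b$, then $I(\Theta(u))\le I(u)$, and either $I(\Theta(u))<0$ or $\|\Theta(u)\|\le M_0$.
\item If $I'(u)=0$, then $D(u)=NI(u)$ and $m\int_{\{|u|\le\delta\}}u^2\le3D(u)$. If also $I(u)\le b$, then $\|u\|\le M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I(u)\le b$ and $D(u)\ge2Nb$, then $\irn G(u)\ge\frac{N-1}{2N}D(u)$. Therefore
\[
I(u(\cdot/t))=\frac{t^{N-2}}2D(u)-t^N\irn G(u)
\]
is decreasing for $t\ge1$ and negative at $t=2$. Define $t(u)=1+\chi(D(u)/(2Nb))$ and $v=u(\cdot/t(u))$. Whenever $I(u)\le b$ we get $I(v)\le I(u)$, and either $I(v)<0$ or $D(v)\le D_0:=2^NNb$.

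For every $v\in X$, the inequality $|\psi_s'|\le1+s$, together with \eqref{eq:m} and \eqref{eq:mono}, gives
\begin{equation}\label{eq:psi}
I(\psi_s(v))\le I(v)+\frac s2\Big(3D(v)-m\int_{\{|v|\le\delta\}}v^2\Big).
\end{equation}
We claim that $\|v\|_2^2\le C\big(1+\int_{\{|v|\le\delta\}}v^2\big)$ when $D(v)\le2D_0$. For $N\ge3$ this follows from Sobolev's inequality. For $N=2$ there is nothing to prove if $|v|<\delta$ everywhere. Otherwise let $a$ be the largest radius with $|v(a)|=\delta$. The estimate $|v(r)-v(a)|^2\le D_0|\log(r/a)|$ gives $\int_{B_a}v^2\le Ca^2$. It also gives $\delta/2\le|v|\le\delta$ on $[a,ae^{\delta^2/(4D_0)}]$, whence $a^2\le C\int_{\{|v|\le\delta\}}v^2$. This proves the claim.

Consequently there is $\Lambda\ge1$ such that the bracket in \eqref{eq:psi} is at most $-4b$ if $D(v)\le2D_0$ and $\|v\|_2^2\ge\Lambda$. With $v=u(\cdot/t(u))$, define
\[
s(u)=\chi(\|v\|_2^2/\Lambda)\big(1-\chi(D(v)/D_0)\big).
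\]
Then $I(\Theta(u))\le I(v)-2bs(u)$. If $I(u)\le b$ and $I(\Theta(u))\ge0$, we must have $D(v)\le D_0$ and $s(u)<1$, hence $\|v\|_2^2<2\Lambda$. So (i) holds with $M_0^2=4D_0+2\Lambda$.

A critical point $u$ is a $C^2$ solution of the radial equation on $(0,\infty)$, and $E=\frac12u'^2+G(u)$ satisfies
\begin{equation}\label{eq:E}
E'=-\frac{N-1}ru'^2,\qquad(r^NE)'=r^{N-1}\Big(NG(u)-\frac{N-2}2u'^2\Big).
\end{equation}
Since $r^{N-1}E$ is integrable, $r^NE$ tends to $0$ along sequences $r\to0$ and $r\to\infty$. Integration gives Pohozaev's identity $D(u)=NI(u)$. The derivative of $I(\psi_s(u))$ at $s=0$ vanishes, so the bracket in \eqref{eq:psi} is nonnegative for $v=u$. If $I(u)\le b$, it follows that $D(u)\le D_0$ and $\|u\|_2^2<\Lambda$.
\end{proof}

We now fix $k\ge0$ and write $Y=Y_k^+$. The other sign is obtained by replacing $g(s)$ with $-g(-s)$ and $R(u)$ with $R(-u)$. Let $\Z$ be the set of $y=(y_0,\dots,y_k)\in X^{k+1}$ such that
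\[
(-1)^iy_i\ge0,\qquad\text{and}\qquad r<r'\ \text{ whenever }\ i<l,\ y_i(r)\ne0,\ y_l(r')\ne0.
\]
We put $\bar y=\sum_iy_i$, and we call $y$ \emph{full} if no $y_i$ vanishes identically.

\begin{lemma}\label{le:blocks}
The map $y\mapsto\bar y$ is a homeomorphism from the set of full elements of $\Z$ onto $Y$. We denote its inverse by $\beta=(\beta_0,\dots,\beta_k)$.
\end{lemma}

\begin{proof}
Along a chain of $\bar y$, the index of the nonvanishing component increases strictly. Hence $\bar y\in Y$ if $y$ is full. Conversely, let $u\in Y$ have the chain $p_0<\dots<p_k$, let $p_{-1}=0$, $p_{k+1}=\infty$, and put
\begin{equation}\label{eq:beta}
\beta_i(u)=(-1)^i\big((-1)^iu\big)^+\one_{(p_{i-1},p_{i+1})}.
\end{equation}
As no longer chain exists, $u\ge0$ on $(0,p_0)$, $(-1)^ku\ge0$ on $(p_k,\infty)$, and in $(p_i,p_{i+1})$ the points where $u$ has sign $(-1)^i$ precede those where it has the opposite sign. So $\beta(u)$ is a full element of $\Z$ with sum $u$. Any $y\in\Z$ with sum $u$ has $y_i(p_i)\ne0$ for all $i$, which forces $y=\beta(u)$. The same $p_i$ serve for all elements of $Y$ near $u$, so \eqref{eq:beta} shows that $\beta$ is continuous.
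\end{proof}

Let $Q=[0,1]^{k+1}$ and
\begin{gather*}
\Gamma=\big\{\gamma\in C(Q,\Z):\ \gamma_i(\sigma)=0\text{ if }\sigma_i=0,\quad I(\bar\gamma(\sigma))<0\text{ if }\max_i\sigma_i=1\big\},\\
\ell(\gamma)=\sup\{I(\bar\gamma(\sigma)):\gamma(\sigma)\text{ is full}\},\qquad c=\inf_{\gamma\in\Gamma}\ell(\gamma).
\end{gather*}
Only full elements count in $\ell$. This will allow us to ignore the solutions with fewer than $k$ nodes.

\begin{lemma}\label{le:c}
The class $\Gamma$ is not empty, and $mr_0^2/4\le c\le C(k+1)^N$.
\end{lemma}

\begin{proof}
We adapt the construction of \cite[Theorem 10]{BL2}. Given $\lambda>0$ and $\sigma\in Q$, let $a_0=0$, $a_{i+1}=a_i+\lambda\sigma_i$, $a=a_{k+1}$, and
\[
\gamma_i(\sigma)(r)=\zeta_i\min\{1,(r-a_i)^+,(a_{i+1}-r)^+\},
\]
where $\zeta_i=\zeta_+$ for even $i$ and $\zeta_i=\zeta_-$ for odd $i$. This defines a continuous map $Q\to\Z$. The function $\bar\gamma(\sigma)$ and its gradient are bounded by $\max|\zeta_\pm|$ and vanish outside $B_a$. In $B_a$ it equals $\zeta_+$ or $\zeta_-$, except on a set of measure at most $C(k+1)a^{N-1}$. Hence
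\[
I(\bar\gamma(\sigma))\le C_1(k+1)a^{N-1}-C_2a^N\le C(k+1)^N.
\]
If $\max_i\sigma_i=1$, then $a\ge\lambda$. Thus $\gamma\in\Gamma$ for $\lambda>C_1(k+1)/C_2$.

For any $\gamma\in\Gamma$ let $F(\sigma)=(\|\gamma_i(\sigma)\|^2)_{i=0}^k$, and let $e=\frac{r_0^2}{k+1}(1,\dots,1)$. Consider the linear homotopy between $F$ and $\sigma\mapsto2r_0^2\sigma$. Its $i$-th coordinate vanishes where $\sigma_i=0$. Where $\max_i\sigma_i=1$ the sum of its coordinates exceeds $r_0^2$, because $I(u)\ge0$ for $\|u\|\le r_0$. So the Brouwer degree of $F$ at $e$ is $1$, and $F(\sigma)=e$ for some $\sigma$. There $\gamma(\sigma)$ is full, $\|\bar\gamma(\sigma)\|=r_0$, and $I(\bar\gamma(\sigma))\ge mr_0^2/4$.
\end{proof}

From now on $M_0$ is given by Lemma \ref{le:bound} with $b=c+1$, and
\[
M=2M_0,\qquad\rho=\rho(M),\qquad|w|_\rho=\max_{r\ge\rho}|w(r)|,\qquad\tau=\min\Big\{1,\frac\delta{\omega(\rho)}\Big\},
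\]
so that $|w|_\rho\le\delta\|w\|/\tau$. We also set $\eps_0=\min\{c/2,m\tau^2\}$ and
\[
\A=\{u\in Y:\|u\|\le M_0,\ |\beta_i(u)|_\rho\ge3\delta\text{ for all }i\},\qquad U=\{u\in X:\dist(u,\A)<\tau\}.
\]
Observe that $\|u\|\le M$ on $U$.

\begin{proposition}\label{pr:family}
For every $\eps\in(0,\eps_0]$ there is $\gamma\in\Gamma$ with $\ell(\gamma)\le c+\eps$ such that $\bar\gamma(\sigma)\in\A$ whenever $\gamma(\sigma)$ is full and $I(\bar\gamma(\sigma))\ge c-\eps_0$.
\end{proposition}

\begin{proof}
Take $\gamma\in\Gamma$ with $\ell(\gamma)\le c+\eps\le b$. We compose it with two continuous maps $\Z\to\Z$, both of which send zero components to zero.

The first is $y_i\mapsto\psi_{s(\bar y)}(y_i(\cdot/t(\bar y)))$, which acts on $\bar y$ as $\Theta$. By Lemma \ref{le:bound}(i), the new family belongs to $\Gamma$, the value of $\ell$ has not increased, and its full values $y$ with $I(\bar y)\ge0$ satisfy $\|\bar y\|\le M_0$.

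The second is $y_i\mapsto z_i=\lambda_iy_i$, where
\[
\lambda_i=\max\big\{\chi\big(|y_i|_\rho/(6\delta)\big),\ \chi(\|\bar y\|/M_0)\big\}.
\]
If $\lambda_i<1$, then $\|y_i\|\le M$ and $|y_i|_\rho\le12\delta$, so \eqref{eq:small} applies to $y_i$. Hence
\[
I(\bar z)\le I(\bar y)-\frac m4\sum_i(1-\lambda_i^2)\|y_i\|^2,
\]
and again we remain in $\Gamma$ without increasing $\ell$.

Suppose that a value $z$ of the final family is full and $I(\bar z)\ge c-\eps_0$. Then $y$ is full and $0<I(\bar y)\le c+\eps_0$, so $\|\bar z\|\le\|\bar y\|\le M_0$. Since $\lambda_i>0$, it follows that $|y_i|_\rho>6\delta$, and thus $\|y_i\|>6\tau$. If some $\lambda_i$ were less than $1/2$, we would have $I(\bar y)-I(\bar z)\ge\frac{27}4m\tau^2>2\eps_0$, which is impossible. Therefore $|z_i|_\rho\ge3\delta$ for all $i$.
\end{proof}

The following obstacle problem erases small nodal pieces in a continuous way.

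\begin{lemma}\label{le:T}
For $v\in X$ let $\mathcal C(v)$ be the set of $z\in X$ lying pointwise between $\psi(v)$ and $v$. Then $D$ has a unique minimizer $Tv$ on $\mathcal C(v)$, and
\begin{enumerate}[label=\rm(\roman*)]
\item $T:X\to X$ is continuous;
\item $I\le I(v)$ on the segment from $v$ to $Tv$;
\item $Tv=0$ on every component of $\{v\ne0\}$ on which $|v|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal C(v)$ is closed, convex, bounded in $L^2$ and contains $v$, and $D$ is strictly convex on $X$. This gives existence and uniqueness. Property (ii) follows from the convexity of $D$ and \eqref{eq:mono}. If $\Omega$ is a component as in (iii), then $Tv-(Tv)\one_\Omega$ belongs to $\mathcal C(v)$ and has no larger Dirichlet integral than $Tv$, so it equals $Tv$.

Let $v_j\to v$. The pointwise median of $Tv$, $\psi(v_j)$ and $v_j$ belongs to $\mathcal C(v_j)$ and converges to $Tv$ in $X$. Hence $\limsup_jD(Tv_j)\le D(Tv)$, and $\{Tv_j\}_j$ is bounded. Weak convergence in $X$ implies pointwise convergence, so every weak limit point lies in $\mathcal C(v)$, and by lower semicontinuity it is $Tv$. Thus $Tv_j\rightharpoonup Tv$ and $D(Tv_j)\to D(Tv)$. Convergence in $L^2$ follows from $|Tv_j|\le|v_j|$ and dominated convergence.
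\end{proof}

\begin{proposition}\label{pr:P}
\begin{enumerate}[label=\rm(\roman*)]
\item There is a continuous map $P:U\to Y$ with $I(Pu)\le I(u)$. If $u\in\A$, the segment from $u$ to $Pu$ lies in $Y\cap\{I\le I(u)\}$.
\item If $u\in U$ and $|w|_\rho>\delta$ for every nodal piece $w$ of $u$, then $u\in Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u\in U$ and choose $v\in\A$ with $\|u-v\|<\tau$, so that $|u-v|_\rho<\delta$. There are $\rho\le p_0<\dots<p_k$ with $(-1)^iv(p_i)\ge3\delta$. Hence
\begin{equation}\label{eq:pi}
(-1)^iu(p_i)>2\delta,\qquad i=0,\dots,k.
\end{equation}
Moreover $v\ge0$ on $(0,\rho]$, so $u(\rho)>-\delta$. Thus $z=(u+\delta)^-\one_{B_\rho}$ belongs to $X$ and depends continuously on $u\in U$. The function $\hat u=u+z$ equals $\max\{u,-\delta\}$ in $B_\rho$ and $u$ elsewhere.

We first show that $I(\hat u)\le I(u)$. Let $0\le t\le z(r)$. If $t\le\delta$, then $-g(-\delta-t)\le0$ by \eqref{eq:m}. If $t>\delta$, then $|g(-\delta-t)|\le2tV_M(r)$, because $\delta+t\le|u(r)|\le M\omega(r)$. Integrating in $t$, we get $G(u)-G(\hat u)\le V_Mz^2$. By the choice of $\rho$,
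\[
I(u)-I(\hat u)\ge\frac12D(z)-\int_{B_\rho}V_Mz^2\ge\frac m2\|z\|^2-\frac32\int_{B_\rho}V_Mz^2\ge0.
\]

Next we claim that
\begin{equation}\label{eq:count}
\text{a chain of $\hat u$ along which $|\hat u|>\delta$ has at most $k+1$ points.}
\end{equation}
Let $s_0<\dots<s_n$, $n\ge1$, be such a chain. At the points $s_l\ge\rho$, $v$ has the same strict sign as $\hat u$. At the points $s_l<\rho$, $\hat u$ is positive, so only $s_0$ can be less than $\rho$. In that case $v(s_1)<0$, hence $s_1>p_0$, and we replace $s_0$ by $p_0$. Either way we obtain a chain of $v$ with $n+1$ points, so $n\le k$.

Define $Pu=T\hat u$. By Lemma \ref{le:T}, $P$ is continuous and $I(Pu)\le I(u)$. By \eqref{eq:pi}, $Pu=u$ at $p_0,\dots,p_k$. Every chain of $Pu$ is a chain of $\hat u$, and its points lie in distinct components of $\{\hat u\ne0\}$. By Lemma \ref{le:T}(iii) they can be moved, inside these components, to points where $|\hat u|>\delta$. So \eqref{eq:count} gives $Pu\in Y$.

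If $u\in\A$, then $\hat u=u$. Every element of $\mathcal C(u)$ agrees with $u$ at the points $p_i$, and its chains are chains of $u$. Hence $\mathcal C(u)\subset Y$, and Lemma \ref{le:T}(ii) completes the proof of (i).

Under the assumption in (ii), the points of any chain of $u$ can be moved, inside their components, to points $r\ge\rho$ where $|u|>\delta$. The conclusion follows from \eqref{eq:pi} and \eqref{eq:count}.
\end{proof}

We now introduce the set which will be $K_k^+$, and its neighbourhoods:
\[
K=\{u\in Y:I'(u)=0,\ I(u)=c\},\qquad K(d)=\{u\in X:\dist(u,K)\le d\}.
\]
We do not know yet that $K\ne\emptyset$. If $K=\emptyset$, it is understood that $K(d)=\emptyset$.

\begin{lemma}\label{le:K}
The set $K$ is a compact subset of $\A$, and it contains all critical points of $I$ in $U$ at level $c$.
\end{lemma}

\begin{proof}
Let $u$ be a critical point at level $c$. By Lemma \ref{le:bound}(ii), $\|u\|\le M_0$. Each nodal piece $w$ of $u$ has $I'(w)[w]=0$, so $|w|_\rho>12\delta$ by \eqref{eq:small}. Hence $u\in Y$ implies $u\in\A$, and $u\in U$ implies $u\in Y$ by Proposition \ref{pr:P}(ii). Therefore $K$ is the set of critical points at level $c$ in the closed bounded set $\overline\A\subset U$. It is compact by Lemma \ref{le:PS}.
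\end{proof}

\begin{proposition}\label{pr:stable}
For every $d\in(0,\tau/4]$ there is $\eps>0$ with the following property. If $J\in C^1(X,\R)$ satisfies $|J-I|\le\eps$ and $\|J'-I'\|\le\eps$ on $X$, then there is a sequence $\{u_j\}_j\subset K(d)$ with $J'(u_j)\to0$. In particular, $K\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $W=\{u:\dist(u,\A)\le3\tau/4\}$, a closed bounded subset of $U$. By Lemmas \ref{le:PS} and \ref{le:K} there is $\nu>0$ such that
\[
\|I'(u)\|\ge2\nu\qquad\text{if }u\in W\setminus K(d)\text{ and }|I(u)-c|\le\nu.
\]
Fix $0<\eps<\min\{\eps_0/6,\nu\tau/48\}$, and suppose that the conclusion fails for some $J$. Then $\|J'\|$ is bounded away from zero on $W\cap\{|J-c|\le4\eps\}$, and $\|J'\|\ge\nu$ at the points of this set outside $K(d)$.

On $\{J'\ne0\}$ choose a locally Lipschitz vector field $H$ with $J'(u)[H(u)]\ge1$ and $\|H(u)\|\le2/\|J'(u)\|$. Let $\kappa=\chi((J-c+5\eps)/\eps)$, which is $0$ where $J\le c-4\eps$ and $1$ where $J\ge c-3\eps$. The field $-\kappa H$ is locally Lipschitz on the open set $\{J'\ne0\}\cup\{J<c-4\eps\}$. This set contains the closed set $W\cap\{J\le c+2\eps\}$, on which the field is bounded.

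Let $\eta(t,u)$ be the trajectory of $-\kappa H$ starting at a point $u\in\A$ with $I(u)\le c+\eps$. Along it $J$ is nonincreasing, and it decreases by at most $6\eps$ in total. While the trajectory is in $W\setminus K(d)$ we have
\[
\|\partial_t\eta\|\le\frac2\nu\kappa(\eta)\le-\frac2\nu\,\partial_tJ(\eta).
\]
So each of its arcs in $W\setminus K(d)$ has length at most $12\eps/\nu<\tau/4$. The starting point and all points of $K(d)$ are within $\tau/4$ of $\A$. Hence the trajectory stays within $\tau/2$ of $\A$, and it exists for all $t\ge0$. Put $\eta_*(u)=\eta(5\eps,u)\in U$. Then $\eta_*$ is continuous and $J(\eta_*(u))\le c-3\eps$. Consequently
\begin{equation}\label{eq:eta}
I(P\eta_*(u))\le c-2\eps,\qquad\text{while}\qquad\eta_*(u)=u\ \text{ if }I(u)\le c-5\eps.
\end{equation}

Take $\gamma$ from Proposition \ref{pr:family}, and let $Q_*$ be the set of $\sigma$ such that $\gamma(\sigma)$ is full and $I(\bar\gamma(\sigma))\ge c-6\eps$. On $Q_*$ we have $\bar\gamma(\sigma)\in\A$, so $|\gamma_i(\sigma)|_\rho\ge3\delta$ for all $i$. Hence $Q_*$ is closed. It does not meet $\partial Q$. Since fullness is an open condition, $I(\bar\gamma(\sigma))=c-6\eps$ on $\partial Q_*$.

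For $\sigma\in Q_*$ write $u=\bar\gamma(\sigma)$ and set
\[
\tilde u=(1-\theta)u+\theta P\eta_*(u),\qquad\theta=\chi\big((I(u)-c+7\eps)/\eps\big).
\]
If $I(u)\ge c-5\eps$, then $\tilde u=P\eta_*(u)$. Otherwise $\tilde u$ lies on the segment from $u$ to $Pu$. In both cases \eqref{eq:eta} and Proposition \ref{pr:P} give $\tilde u\in Y$ and $I(\tilde u)\le c-2\eps$. On $\partial Q_*$ we have $\tilde u=u$. By Lemma \ref{le:blocks}, the map equal to $\beta(\tilde u)$ on $Q_*$ and to $\gamma$ elsewhere is an element $\tilde\gamma$ of $\Gamma$. But $\ell(\tilde\gamma)\le c-2\eps$, contrary to the definition of $c$.

The last assertion follows by taking $J=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $K_k^+=K$ and $c_k^+=c$. The first assertion follows from Lemmas \ref{le:c} and \ref{le:K} and Proposition \ref{pr:stable}.

Cover $K$ by finitely many open balls such that, on the concentric closed balls of twice the radius, $R$ and $R'$ are bounded and (R) holds with a common constant $L$. If (S) is assumed, we require the same of it. Let $\xi\in C^1(X,[0,1])$ have bounded derivative, be equal to $1$ on the smaller balls and vanish outside the union of the larger ones. We may assume that $d\le\tau/4$ is so small that the smaller balls cover $K(d)$.

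For small $q$, Proposition \ref{pr:stable} applies to $J=I+q\xi R$, which equals $I_q$ near $K(d)$. We obtain $u_j\in K(d)$ with $I_q'(u_j)\to0$. Along a subsequence the $u_j$ lie in one ball and $u_j\rightharpoonup u$. By Lemma \ref{le:PS},
\[
m\|u_j-u\|^2\le qR'(u_j)[u-u_j]+o(1).
\]
If $qL<m/2$, condition (R) forces $u_j\to u$. So $u\in K(d)$ is a critical point of $I_q$.

Assume (S). If a nodal piece $w$ of $u$ had $|w|_\rho\le\delta$, then \eqref{eq:small} would give
\[
0=I_q'(u)[w]\ge\Big(\frac m2-qL\Big)\|w\|^2>0.
\]
Hence $u\in Y$ by Proposition \ref{pr:P}(ii).

Finally, the $2h$ compact sets $K_k^\pm$, $0\le k<h$, are pairwise disjoint and do not contain $0$. For small $d$ the same is true of their $d$-neighbourhoods, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The elements of $X$ supported in $\{1\le r\le2\}$ form an infinite-dimensional Hilbert space which is compactly embedded in $L^2$. So it contains an orthonormal family $\{e_{n,j}\}_{n,j\ge1}$ with $\|e_{n,j}\|_2\le4^{-n}2^{-j}$. The functions $f_j(s)=\sqrt2\sin(j\pi s)$ form an orthonormal basis of $L^2(0,1)$, and $|f_j(s)|\le\sqrt2\pi j(1-s)$. Define $\Pi_n:X\to L^2(0,1)$ by $\Pi_nu=\sum_j(u,e_{n,j})f_j$, and let
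\begin{gather*}
\varphi_n(u)=\Big(4^{-n}+\int_0^1s\,(\Pi_nu)^2\,ds\Big)^{1/2},\\
R(u)=\sum_{n\ge1}(-1)^n2^{-n}\Big(n\varphi_n(u)+\int_0^1(1-s)\,\Pi_nu\,ds\Big).
\end{gather*}
We have $\|\varphi_n'\|\le1$ and $\|\varphi_n''\|\le2^n$, so $\varphi_n'$ is $\alpha$-H\"older with constant at most $2\cdot2^{n\alpha}$. Thus $R$ has the stated regularity.

Suppose that $I_q'(u)=0$ with $q\ne0$. Take $n$ such that $(-1)^nq<0$, and put
\[
x_n=\Pi_nu,\qquad\lambda_n=\frac{|q|\,n\,2^{-n}}{\varphi_n(u)},\qquad a_{n,j}=\irn(u+g(u))e_{n,j}.
\]
The equations $I_q'(u)[e_{n,j}]=0$, $j\ge1$, say that
\begin{equation}\label{eq:res}
(1-\lambda_ns)\,x_n(s)=|q|2^{-n}(1-s)+\sum_ja_{n,j}f_j(s)\qquad\text{for a.e. }s\in(0,1).
\end{equation}
Since $u$ is bounded on $[1,2]$, we have $|a_{n,j}|\le C4^{-n}2^{-j}$ with $C$ depending on $u$ but not on $n,j$. So the sum in \eqref{eq:res} is at most $C4^{-n}(1-s)$ in modulus. For large $n$, the right-hand side therefore lies between $\frac12|q|2^{-n}(1-s)$ and $2|q|2^{-n}(1-s)$.

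If $\lambda_n>1$, then $x_n$ is not square integrable near $s=1/\lambda_n$. Hence $\lambda_n\le1$. But then $1-\lambda_ns\ge1-s$, so $|x_n|\le2|q|2^{-n}$ and $\varphi_n(u)\le2^{-n}(1+2q^2)^{1/2}$. This gives $1\ge\lambda_n\ge n|q|(1+2q^2)^{-1/2}$, which is false for large $n$.
\end{proof}

\section{Some applications}\label{app}

Here we assume (g1)--(g4), and we truncate $g$ as in \cite{BL1}. If $g(s_+)\le0$ for some $s_+\ge\zeta_+$, we replace $g$ by the constant $g(s_+)$ on $[s_+,\infty)$. If $g(s_-)\ge0$ for some $s_-\le\zeta_-$, we replace it by $g(s_-)$ on $(-\infty,s_-]$. The resulting function $\tilde g$ satisfies (g1), (g2), (g3)$'$, (g4).

Let $u\in X$ solve $-\Delta u+a(x)u=\tilde g(u)$ with $a\ge0$ bounded. Testing with $(u-s_+)^+$ and $(u-s_-)^-$ gives $u\le s_+$ and $u\ge s_-$, whenever these numbers are defined. Hence $\tilde g(u)=g(u)$, and in the proofs of Theorems \ref{scalar} and \ref{maxwell} we may assume (g3)$'$.

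\subsection{The scalar field equation}

\begin{proof}[Proof of Theorem \ref{scalar}]
Take $u\in K_k^\pm$. By Lemma \ref{le:bound}(ii), $D(u)=Nc_k^\pm\le C(k+1)^N$. By standard regularity (see \cite{BL1,BGK}), $u\in C^2([0,\infty))$ and $u'(0)=0$. Since $|g(s)|\le C|s|$ on bounded sets, Gronwall's lemma shows that $u$ and $u'$ have no common zero in $[0,\infty)$. So $u(0)\ne0$, and the zeros of $u$ are simple and coincide with its $k$ sign changes.
\end{proof}

\subsection{The Schr\"odinger--Maxwell system}

\begin{proof}[Proof of Theorem \ref{maxwell}]
Let $\Phi_u=(4\pi|x|)^{-1}*u^2$, which is bounded and nonnegative. The pair $(u,q\Phi_u)$ solves \eqref{eq:SM} when $u$ is a critical point of $I+q^2R$, where
\[
R(u)=\frac14\int_\RT\Phi_uu^2,\qquad R'(u)[v]=\int_\RT\Phi_uuv.
\]
By the Hardy--Littlewood--Sobolev inequality, $R$ is a continuous quartic form on $H^1(\RT)$, and it is $O(3)$-invariant. Being smooth, it satisfies (R). If $w$ is a nodal piece of $u$, then $R'(u)[w]=\int_\RT\Phi_uw^2\ge0$, so (S) holds. Theorem \ref{main} now applies with $q^2$ in place of $q$.
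\end{proof}

\subsection{The Kirchhoff equation}

\begin{proof}[Proof of Theorem \ref{kirchhoff}]
We use the rescaling of Azzollini \cite{A} (see also \cite{Lu}). The solutions of \eqref{eq:K} are exactly the functions $u=v(\cdot/t)$, where $v$ solves \eqref{eq:BL} and $t>0$ satisfies
\begin{equation}\label{eq:t}
t^2=p+q\,t^{N-2}D(v).
\end{equation}
Let $v\in Y_k^\pm$ be given by Theorem \ref{scalar}. For $N=2,3$, equation \eqref{eq:t} always has a positive root. For $N\ge4$ it has a root with $p<t^2\le2p$ as soon as $q(2p)^{(N-2)/2}D(v)\le p$, and this holds for $q\le C_0(k+1)^{-N}$.

To prove optimality, let $g$ also satisfy (g3)$'$ and $g(s)s\le0$ for $|s|\ge s_0$. Let $v\in Y_k^\pm$ be any solution of \eqref{eq:BL}. Testing as above gives $|v|\le s_0$. By \eqref{eq:E}, $E(r)\le G(v(0))$, so $|v'|\le C$ with $C$ independent of $v$ and $k$. By \eqref{eq:m}, each of the $k+1$ nodal pieces of $v$ exceeds $\delta$ in modulus somewhere. Hence the set of radii where $\delta/2\le|v|\le\delta$ has length at least $(k+1)\delta/(2C)$. The corresponding subset of $\RN$ has at least the volume of a ball of that radius. By Lemma \ref{le:bound}(ii),
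\[
NI(v)=D(v)\ge\frac m3\int_{\{|v|\le\delta\}}v^2\ge C_1(k+1)^N.
\]
For $N\ge4$, \eqref{eq:t} implies
\begin{equation}\label{eq:qD}
qD(v)\le t^{4-N}\le p^{(4-N)/2}.
\end{equation}
So \eqref{eq:K} has no solution in $Y_k^\pm$ when $q>C_2(k+1)^{-N}$.
\end{proof}

The last proof also shows that the exponent in the bound $c_k^\pm\le C(k+1)^N$ is optimal.

\begin{remark}\label{rem:sharp}
Three further features of Theorem \ref{main} cannot be improved.
\begin{enumerate}[label=(\alph*)]
\item \emph{Condition {\rm(g4)} is necessary for $k\ge1$.} For a radial solution of \eqref{eq:BL}, \eqref{eq:E} gives $E(r)=(N-1)\int_r^\infty u'(s)^2s^{-1}\,ds$, which is positive wherever $u(r)\ne0$. So $G(u)=E>0$ both at a positive maximum and at a negative minimum of $u$.
\item \emph{For a fixed $q$ there may be only finitely many critical points.} Take $N\ge4$, $R=D^2/4$ and $g(s)=-s+|s|^{l-1}s$ with $1<l<2^*-1$. This is \eqref{eq:K} with $p=1$. By \eqref{eq:qD} and Lemma \ref{le:bound}(ii), the corresponding solutions $v$ of \eqref{eq:BL} are bounded in $X$. Each of their nodal pieces has norm greater than $r_0$, so their number of nodes is bounded. For this $g$ there is, up to sign, exactly one radial solution with each number of nodes \cite{Kw,Ta}, and \eqref{eq:t} has finitely many roots.
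\item \emph{The radial setting is needed.} Take the same $g$, and $R(u)=\irn(2+\tanh x_1)u^2$ on $H^1(\RN)$. Multiplying the equation $I_q'(u)=0$ by $\partial_1u$, in the manner of \cite{EL}, gives $q\irn u^2/\cosh^2x_1=0$. So $0$ is the only critical point.
\end{enumerate}
\end{remark}

\begin{remark}
Theorem \ref{main} covers forcing terms and nonlocal terms of either sign. For instance, let $N=3$, $\lambda\in\R$, and let $f\in L^2(\RT)$ be radial. Under (g1), (g2), (g3)$'$, (g4), the equation
\[
-\Delta u+q\lambda\Phi_uu=g(u)+qf
\]
has arbitrarily many radial solutions as $q\to0$. For systems of this type two positive solutions were obtained in \cite{HWT}.
\end{remark}

\end{document}
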